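\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wtp}{\widetilde{\mathbb{P}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Secant Varieties and Flips Beyond the Second}
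\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vermeire used the equations of the secant varieties of a smooth projective
variety $X$ to define a sequence of birational transformations, and gave
conditions under which the first two are flips. We determine how far this
continues for varieties of arbitrary dimension. Under an explicit positivity
hypothesis on the embedding, the first four transformations are always flips
of secant varieties, and the fifth is a flip if and only if $\dim X\leq 4$.
The new flips lie over singular Hilbert schemes of points. The obstruction to
the fifth is the invariant of degree ten of cubic fourfolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sequence of birational maps
$$M_1\dashrightarrow M_2\dashrightarrow M_3\dashrightarrow\cdots$$
attached by P. Vermeire \cite{V1},\cite{V2} to a smooth variety
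$X\subset\PP$ of dimension $r$. The space $M_1$ is the blow up of $\PP$
along $X$, and the $k$-th map is meant to flip the transform of $\Sec^kX$.
Vermeire constructed the first two flips and left open whether the process
goes on in arbitrary dimension. The difficulty is that the $k$-th flip lies
over the Hilbert scheme of $k+1$ points, which is singular when $r\geq3$ and
$k\geq 3$.

We answer this question. Let $X$ be embedded by $K_X\otimes A^{e}\otimes Q$,
where $A$ is very ample, $Q$ is nef, and $e\geq r+3k+4$. We prove that the
first $k$ maps are flips of the successive secant varieties if $k\leq4$, if
$k=5$ and $r\leq 4$, or if $r\leq2$. We also prove that the fifth map is not
a flip if $r\geq5$. Thus Vermeire's sequence begins with exactly four flips
in every dimension $r\geq 5$. The full statement is Theorem~\ref{main}.

The model for these results is the case of curves, due to A. Bertram
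\cite{Be} and M. Thaddeus \cite{T1}. There, and in \cite{V2}, each flip is a
blow up along a smooth center followed by a blow down. We proceed
differently. We map $\PP$ to a space of matrices and take its closure in the
birational models of that space studied in \cite{T2}. It then remains to
bound the dimension of the boundary, and for this no smoothness is needed.

Section~\ref{overview} recalls the earlier work and defines the spaces $M_j$.
In Section~\ref{equations} we exhibit an equation of $\Sec^8X$ which
obstructs the fifth flip (Theorem~\ref{obstruction}). Section~\ref{general}
contains the determinantal construction, valid for all $r$ and $k$, and shows
that it produces flips whenever an inequality holds for finite subschemes of
$X$ (Theorem~\ref{criterion}). The inequality is verified in
Section~\ref{flips}, where we also list what remains open.

{\bf Notation:} The ground field is $\C$, and $X$ is a smooth irreducible
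projective variety of dimension $r\geq 1$ with a very ample line bundle $L$.
Put $V=H^0(X,L)$ and $n=\dim V$. Projective spaces parametrize quotients, so
a point of $\PP=\PP(V)$ is a nonzero functional $\lambda$ on $V$ up to scale.
The points of $X$ are the evaluations $ev_x$. As in \cite{V2}, $\Sec^jX$ is
the closure of the union of the spans of $j+1$ points of $X$, and $\HH^jX$ is
the Hilbert scheme of subschemes of length $j$. It is irreducible of
dimension $rj$ if $r\leq2$ \cite{Fo} or if $j\leq 7$ \cite{CEVV}.

\section{Overview of the First Two Flips}\label{overview}

Let $\wtp$ be the blow up of $\PP$ along $X$, with hyperplane class $H$ and
exceptional divisor $E$. For $j\geq1$ put
$$D_j=jH-(j-1)E,\qquad W_j=H^0(\wtp,\OO(D_j))\subset\Sym^jV .$$
Any two consecutive $D_j$ form a basis of $\Z H+\Z E$, and
$D_{j-1}+D_{j+1}=2D_j$. By polarization we identify $\Sym^jV$ with the space
of symmetric sections of $L^{\boxtimes j}$ on $X^j$. The following is
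standard (cf. \cite{SS}).

\begin{lemma}\label{polar}
For $j\geq2$ and $F\in\Sym^jV$, the following are equivalent:
\begin{enumerate}
\item $F\in W_j$;
\item the section $F(x_1,\ldots,x_j)$ vanishes whenever $x_1=x_2$;
\item $F$ vanishes on $\Sec^{j-2}X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both (1) and (2) say that the derivatives of $F$ of order $j-2$ vanish on
$X$. Up to nonzero constants, the coefficients of the polynomial
$F(c_1ev_{x_1}+\cdots+c_{j-1}ev_{x_{j-1}})$ in the $c_i$ are the values of
the section at the $j$-tuples drawn from $x_1,\ldots,x_{j-1}$. Hence (2) and
(3) are equivalent.
\end{proof}

\begin{defn}
When $W_{j+1}\neq0$, let $M_j$ be the normalization of the closure of the
image of $\PP\dashrightarrow\PP(W_j)\times\PP(W_{j+1})$.
\end{defn}

This is the normalization of the space $\mathcal B_{(j-1,j)}$ of
\cite[\S4]{V2}, except that we do not assume that the forms in question cut
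out the secant varieties.

A {\bf small modification} of $\wtp$ is a normal projective variety with a
birational map to $\wtp$ which is an isomorphism in codimension one. A
{\bf flip} is a diagram $M\to B\leftarrow M'$ of normal projective varieties
in which both maps are birational with exceptional loci of codimension at
least two, and such that some Cartier divisor on $M$ is ample over $B$ while
its transform on $M'$ is Cartier and anti-ample over $B$. The {\bf center} of
the flip is the exceptional locus of $M\to B$.

Recall that a scheme satisfies $(K_d)$ if it is cut out by forms of degree
$d$ whose Koszul relations are generated by linear syzygies. The main result
of \cite{V2} may be summarized as follows.

\begin{thm}\cite[\S5]{V2}
Suppose that $X$ satisfies $(K_2)$, that $\Sec^1X$ satisfies $(K_3)$, and
that $\Sec^2X$ is, as a scheme, the trisecant variety of $\Sec^1X$. Suppose
also that $n\geq3r+5$, that $L$ is $(5+r)$-very ample, that
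$H^1(X,L\otimes\mm_x^3)=0$ for all $x$ if $r\geq2$, and that all tangential
projections of $X$ are projectively normal and satisfy $(K_2)$. Then
$M_1\dashrightarrow M_2\dashrightarrow M_3$ are flips of smooth varieties,
whose exceptional loci are projective bundles over $\HH^2X$ and $\HH^3X$.
\qed
\end{thm}

Later work on these flips has concentrated on surfaces, where Bridgeland
stability is available. Longer sequences were obtained by Arcara and Bertram
for certain K3 surfaces \cite{AB} and by Martinez for Veronese surfaces
\cite{Ma}. Bertram, Fleck, Pan and Sullivan \cite{BFPS} give numerical
conditions on an arbitrary surface under which $D_2$ is nef on $\wtp$.

Much more is also known about equations. For sufficiently positive $L$, the
ideal of $\Sec^kX$ is generated in degree $k+2$ if $X$ is a curve \cite{ENP},
and more generally if $r\leq2$ or $k\leq2$ \cite{CLPS}. It is generated by
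minors if $r\leq2$ or $k\leq1$ \cite{AP}. In all these cases $\HH^{k+1}X$ is
smooth. Our proofs do not use these results.

\section{Equations of Higher Secant Varieties}\label{equations}

If $M_6$ were obtained from $\wtp$ by flips, one would expect $W_7$ to be
base point free on it. We show that this is impossible for $r\geq5$. In view
of Lemma~\ref{polar}, the local form of the problem concerns the space $P_s$
of symmetric polynomials in $s$ points $z_1,\ldots,z_s\in\A^5$ which vanish
when two of the points coincide. For example, let $\theta$ be the $6\times6$
determinant with columns $(1,z_i)$. Then $\theta^2$ is an element of $P_6$ of
degree $10$.

\begin{lemma}\label{seven}
A nonzero homogeneous element of $P_7$ has degree at least $14$.
\end{lemma}

\begin{proof}
Let $s\geq2$, let $F\in P_s$ be nonzero and homogeneous, and let $b$ be its
degree in $z_s$. The coefficients of the monomials of degree $b$ in $z_s$
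belong to $P_{s-1}$ and have degree $\deg F-b$. A symmetric function which
vanishes on a diagonal vanishes doubly there. So for general
$z_1,\ldots,z_{s-1}$, the polynomial $F$ in $z_s$ is singular at these $s-1$
points. In particular $b\geq2$, and by induction $\deg F\geq2(s-1)$.

If $s=6$ and $\deg F=10$, then $b=2$. A quadric in $\A^5$ singular at five
general points is a double hyperplane, so $F/\theta^2$ does not involve
$z_6$. As $\theta$ is irreducible and does involve $z_6$, the quotient is a
polynomial, hence a constant.

Now let $s=7$. No quadric is singular at six general points, so $b\geq3$ and
$\deg F\geq13$. If equality holds, then $b=3$ and the leading part of $F$ in
$z_7$ is $\theta^2c(z_7)$ for a fixed nonzero cubic form $c$. Thus, for six
general points, $c$ is the leading form of a cubic polynomial singular at
those points. The forms with this property make up a $GL_5$-invariant
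subspace of the irreducible representation $\Sym^3\C^5$, so all cubic forms
have it. But $\dim\Sym^3\C^5=35$, whereas the cubics singular at six general
points are spanned by the $20$ square-free cubic monomials in the barycentric
coordinates.
\end{proof}

With ten points, a product of two alternating polynomials has degree at least
$26$. The Gale transform gives an element of $P_{10}$ of smaller degree.

\begin{lemma}\label{ten}
There is a nonzero symmetric polynomial $\Theta(v_1,\ldots,v_{10})$ in ten
vectors of $\C^6$ which is homogeneous of degree $3$ in each vector and
vanishes when $v_1=v_2$. Its restriction to $v_i=(1,z_i)$ is a nonzero
homogeneous polynomial of degree $25$.
\end{lemma}

\begin{proof}
For a four dimensional subspace $T\subset\C^{10}$, take the determinant of
the map $\Sym^2T\to\C^{10}$ given by coordinatewise multiplication. This is a
form of degree $5$ in the Pl\"ucker coordinates of $T$, of weight $2$ in each
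coordinate of $\C^{10}$. It is nonzero because ten general points of $\PP^3$
lie on no quadric.

Let $T$ be the kernel of the matrix $(v_1,\ldots,v_{10})$. Its Pl\"ucker
coordinates are the signed complementary $6\times6$ minors, and substituting
these defines $\Theta$. Its degree in each $v_i$ is $5-2=3$. A transposition
changes the sign of the determinant, and contributes one more sign for each
of the five passages to a complementary minor. Hence $\Theta$ is symmetric.
If $v_1=v_2$, then $T$ contains $\kappa=(1,-1,0,\ldots,0)$, and the four
dimensional subspace $\kappa\cdot T\subset\Sym^2T$ is mapped into the first
two coordinates. Hence $\Theta=0$. Finally, each minor is homogeneous of
degree $5$ in the $z_i$.
\end{proof}

\begin{rem}
The polynomial $\Theta$ is the polarization of an $SL_6$-invariant of degree
ten of cubic forms. Jelisiejew \cite{J1} showed that this invariant is unique
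and that it defines the Iliev--Ranestad divisor. Gale transforms were used in
the study of power sums for cubic fourfolds in \cite{RV}. The special role of
ten points in $\A^5$ also appears in Ercan's counterexamples to conjectures
of Haiman \cite{Er}.
\end{rem}

\begin{thm}\label{obstruction}
Suppose $r\geq5$ and $L=A^{3}\otimes L'$, with $A$ very ample and $L'$
globally generated. Then there is no small modification of $\wtp$ on which
$7H-6E$ is Cartier and globally generated.
\end{thm}

\begin{proof}
Fix $x\in X$. Choose $s_0,\ldots,s_r\in H^0(X,A)$ such that $s_0(x)\neq0$ and
the $s_i/s_0$, $i\geq1$, are local coordinates centered at $x$. Choose
$u\in H^0(X,L')$ with $u(x)\neq0$, and write $s=(s_0,\ldots,s_5)$. By
Lemma~\ref{polar},
$$F=\Theta(s(x_1),\ldots,s(x_{10}))\prod u(x_i)\in W_{10},\qquad
F'=\det(s(x_1),\ldots,s(x_6))^2\prod (s_0u)(x_i)\in W_6 .$$
Let $Y$ be the five dimensional germ at $x$ on which $s_6,\ldots,s_r$ vanish,
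and trivialize $L$ by $s_0^3u$. Then $F$ and $F'$ restrict on $Y^{10}$ and
$Y^6$ to $\Theta$ and $\theta^2$. If $G\in W_7$, the lowest order term of
$G|_{Y^7}$ lies in $P_7$, so $G|_{Y^7}$ vanishes to order at least $14$.

For $f\in V$, let $f_\alpha$ be the Taylor coefficients of $f|_Y$. Consider
the arc in $\PP$ given by
$$\lambda(f)=\sum_{|\alpha|\leq25}c_\alpha t^{|\alpha|}f_\alpha
+t^{26}\lambda'(f),$$
where the constants $c_\alpha$ and the functional $\lambda'$ are general. The
last term places the generic point of the arc in any prescribed dense open
set. For $G\in\Sym^jV$ and $b\leq25$, the coefficient of $t^b$ in
$G(\lambda)$ is a polynomial in the $c_\alpha$, and it is nonzero exactly
when the part of $G|_{Y^j}$ of degree $b$ is nonzero. Therefore
$$\ord F(\lambda)=25,\qquad \ord F'(\lambda)=10,\qquad
\ord G(\lambda)\geq14\ \text{ for all }G\in W_7 .$$

Suppose that $D_7$ is globally generated on a small modification. Its space
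of sections there is $W_7$, so some $G\in W_7$ does not vanish at the limit
of the arc. Since $D_{10}+3D_6=4D_7$, the rational function $FF'^3/G^4$ is
regular at this limit. But its order along the arc is at most
$25+30-56<0$.
\end{proof}

\section{The General Determinantal Construction}\label{general}

Fix an integer $a\geq2$ and a very ample line bundle $A=\OO(1)$, embedding
$X$ in a space $\PP^m$ with homogeneous coordinate ring $S$. Throughout this
section
$$L=\K(d),\qquad \K=K_X\otimes A^{r+1}\otimes Q,\qquad Q\text{ nef},\qquad
d\geq3a .$$
By Kodaira vanishing $\K$ is $0$-regular, hence globally generated. It
follows that $L$ is very ample and that
\begin{equation}\label{nbig}
n\geq\binom{r+d}{r}\geq1+3ar\geq(r+1)a+2 .
\end{equation}

Put $\Gamma_e=H^0(X,\K(e))$. A functional $\lambda$ on $V$ gives a
catalecticant form
$$C(\lambda):S_a\times\Gamma_{d-a}\to\C,\qquad (f,g)\mapsto\lambda(fg),$$
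whose rank we call the rank of $\lambda$. Both $S_a$ and $\Gamma_{d-a}$
separate $a+1$ points. So a combination of $j\leq a+1$ distinct evaluations
with nonzero coefficients has rank $j$. Let $\Delta_j\subset\Sym^jV$ be the
span of the $j\times j$ minors of $C$. Since the rank is one along $X$, we
have $\Delta_j\subset W_j$. For $1\leq j\leq a$, let $Y_j$ be the closure of
the image of
$$\PP\dashrightarrow\PP(\Delta_j)\times\PP(\Delta_{j+1}),$$
and let $N_j$ be its normalization. These spaces are governed by two
invariants of finite schemes.

\begin{defn}\label{star}
Let $Z\subset X$ be a finite subscheme with ideal sheaf $\J\subset\OO_X$. Put
$$\delta(Z)=\len(\OO_X/\J^2)-\len\ker(\Sym^2\J\to\J^2).$$
Call a symmetric tensor $G\in\OO_Z\otimes_\C\OO_Z$ {\bf balanced} if
$(z\otimes1)G=(1\otimes z)G$ for all $z\in\OO_Z$, and let $\sigma(Z)$ be the
dimension of the space of balanced tensors. By duality
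$\sigma(Z)=\len\Sym^2\omega_Z$. We say that $X$ {\bf satisfies $(*_j)$} if
the nonreduced schemes in $\HH^jX$ form a finite union of constructible sets
$\Sigma$ such that
\begin{equation}\label{ineq}
\dim\Sigma+\sigma(Z)<\delta(Z)\quad\text{for all }Z\in\Sigma .
\end{equation}
\end{defn}

The kernel appearing in $\delta$ was studied by Simis and Vasconcelos
\cite{SV}. Both invariants are additive over the connected components of $Z$.
For $j$ reduced points $\delta=(r+1)j$ and $\sigma=j$, so on the reduced
locus the two sides of \eqref{ineq} are equal.

\begin{thm}\label{criterion}
Let $b\leq a$, and suppose that $X$ satisfies $(*_j)$ for $2\leq j\leq b$.
Then:
\begin{enumerate}
\item For $1\leq j\leq b$, we have $N_j=M_j$. This is a small modification of
$\wtp$ on which $D_j$ and $D_{j+1}$ are Cartier and are generated by
$\Delta_j$ and $\Delta_{j+1}$.
\item For $1\leq j\leq b$, the variety $M_j$ is locally factorial,
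$\Pic M_j=\Z H+\Z E$, and the nef cone is spanned by $D_j$ and $D_{j+1}$.
\item For $2\leq j\leq b$, the map $M_{j-1}\dashrightarrow M_j$ is a flip
whose center is the transform of $\Sec^{j-1}X$. The center is contracted onto
a variety finite and birational over the closure of the reduced locus in
$\HH^jX$.
\end{enumerate}
\end{thm}

The proof occupies the rest of the section. We first describe the limit of
$C$ along an arc, then read off the fibers of the two projections of $Y_j$,
and finally compare their dimensions. The bound on $d$ comes from the
following regularity statement.

\begin{lemma}\label{reg}
Let $Z\subset\PP^m$ have length at most $c$, with ideal sheaf $\I$ and
saturated ideal $I$. Let $\G$ be a $0$-regular sheaf. Then $\I\otimes\G$ is
$c$-regular, and for $e\geq0$ the map
$$I_c\otimes H^0(\G(e))\to H^0(\I\otimes\G(c+e))$$
is surjective. For $e\geq1$ its kernel is spanned by the tensors
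$\sum f_u\otimes l_ug$, where $l_u\in S_1$, $\sum l_uf_u=0$ and
$g\in H^0(\G(e-1))$.
\end{lemma}

\begin{proof}
The ideal $I$ is $c$-regular, so $I_{\geq c}$ has a linear resolution. Let
$F_\bullet$ be the associated resolution of $\I$, with $F_p$ a sum of copies
of $\OO(-c-p)$. The higher homology of $F_\bullet\otimes\G$ is supported on
$Z$. So in degrees $\geq0$ the hypercohomology of $F_\bullet\otimes\G(c+e)$
is the cohomology of $\I\otimes\G(c+e)$. On the other hand
$H^q(F_p\otimes\G(c+e))=0$ whenever $q>0$ and $q-p\geq-e$. All three
assertions now follow from the hypercohomology spectral sequence.
\end{proof}

The regularity and the surjectivity pass to any quotient of $\I\otimes\G$ by
a subsheaf of finite length. We use this without comment.

Let $R=\C[[t]]$, and let $\lambda\in V^*\otimes\C((t))$ be an arc. There are
$R$-bases $f_u$ of $S_a\otimes R$ and $g_u$ of $\Gamma_{d-a}\otimes R$ in
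which $C(\lambda)$ is diagonal with entries $t^{e_u}$, where
$e_1\leq e_2\leq\cdots\leq\infty$. Put
$$\widetilde U=\{f\in S_a\otimes R:\lambda(f\,\Gamma_{d-a})\subset R\},\qquad
\widetilde U'=\{g\in\Gamma_{d-a}\otimes R:\lambda(S_a\,g)\subset R\},$$
and let $U\subset S_a$ and $U'\subset\Gamma_{d-a}$ be their images modulo
$t$. If $i$ of the exponents $e_u$ are negative, then $U$ and $U'$ both have
codimension $i$. There is a well defined bilinear form
$$\mu:U\times U'\to\C,\qquad \mu(f,g)=\lambda(\tilde f\tilde g)\bmod t,$$
where $\tilde f\in\widetilde U$ and $\tilde g\in\widetilde U'$ are any lifts.
Its rank is the number of exponents equal to zero.

\begin{prop}\label{limit}
Suppose $i\leq a$. There is a subscheme $Z\subset X$ of length $i$, with
saturated ideal $I\subset S$ and ideal sheaf $\J\subset\OO_X$, such that
$$U=I_a,\qquad U'=H^0(X,\J\otimes L(-a)).$$
The form $\mu$ is induced by a unique functional on
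$H^0(X,\Sym^2\J\otimes L)$, and this space has dimension $n-\delta(Z)$.
\end{prop}

\begin{proof}
{\bf Step 1:} {\em The scheme $Z$.} We adapt to arcs an argument of
Buczy\'nska and Buczy\'nski \cite{BB}. Let $h$ be the Hilbert function of
$S/(U)$, so that $h(a)=i\leq a$. By Macaulay's theorem $h$ is nonincreasing
from degree $a$ on. By Gotzmann's persistence theorem it is constant as soon
as two consecutive values in this range agree \cite[\S\S4.2--4.3]{BH}. Hence
$h$ is constant from degree $a+i$ on. Thus $U$ defines a scheme
$Z\subset\PP^m$ of length at most $i$, whose saturated ideal satisfies
$I_{a+i}=S_iU$.

From the definitions, $\widetilde U\,\Gamma_{d-2a}\subset\widetilde U'$.
Since $d-2a-i\geq0$, Lemma~\ref{reg} gives
$$U'\supset I_{a+i}\,\Gamma_{d-2a-i}=H^0(X,\J_{Z\cap X}\otimes L(-a)).$$
Comparing codimensions, $i\leq\len(Z\cap X)\leq\len Z\leq i$. So $Z$ lies in
$X$ and has length $i$, and the inclusion is an equality. Also $U=I_a$,
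because both have codimension $i$.

{\bf Step 2:} {\em The form $\mu$ descends to $H^0(\I\otimes\J\otimes L)$,
where $\I$ is the ideal sheaf of $Z$ in $\PP^m$.} By Lemma~\ref{reg} the
sheaf $\G=\J\otimes\K(a)$ is $0$-regular. Apply the lemma again to $\G$. The
map $U\otimes U'\to H^0(\I\otimes\J\otimes L)$ is onto, and its kernel is
spanned by tensors $\sum\phi_u\otimes l_u\psi\gamma$ with $\phi_u,\psi\in U$,
$\gamma\in\Gamma_{d-2a-1}$ and $\sum l_u\phi_u=0$. Choose lifts in
$\widetilde U$. Then $\sum l_u\tilde\phi_u=t\phi'$ with
$\phi'\in S_{a+1}\otimes R$, and so
$$\sum\lambda(\tilde\phi_u\,l_u\tilde\psi\gamma)
=t\,\lambda(\tilde\psi\cdot\phi'\gamma)\in tR .$$
Thus $\mu$ vanishes on the kernel.

{\bf Step 3:} {\em It descends further to $H^0(\Sym^2\J\otimes L)$.} The
kernel $\mathscr T$ of $\I\otimes\J\to\Sym^2\J$ is generated by the elements
$\phi\otimes\bar\psi-\psi\otimes\bar\phi$, where $\phi,\psi$ are local
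sections of $\I$ and the bar denotes restriction to $X$. Indeed, those with
$\bar\phi=0$ already generate the kernel of the map to $\J\otimes\J$. These
elements are killed by $\I$, since for $\chi\in\I$ we have
$\chi\phi\otimes\bar\psi=\chi\otimes\bar\phi\bar\psi$. So $\mathscr T$ is an
$\OO_Z$-module. Now $U$ generates $\I(a)$, and $\Gamma_{d-2a}$ surjects onto
$H^0(\K(d-2a)|_Z)$. Hence $H^0(\mathscr T\otimes L)$ is spanned by the
tensors $\phi\otimes\psi\gamma-\psi\otimes\phi\gamma$ with $\phi,\psi\in U$
and $\gamma\in\Gamma_{d-2a}$. On both terms $\mu$ takes the value
$\lambda(\tilde\phi\tilde\psi\gamma)\bmod t$.

Finally $H^1(\J^2\otimes L)=0$ by Lemma~\ref{reg}, which gives the dimension.
\end{proof}

\begin{lemma}\label{first}
$N_1=\wtp$, and $\Delta_1,\Delta_2$ generate $D_1,D_2$.
\end{lemma}

\begin{proof}
We have $\Delta_1=V$ because $\K$ is $0$-regular. So it suffices to show that
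$\Delta_2$ cuts out $X$ as a scheme. If $\lambda\in V^*$ has rank one, then
Proposition~\ref{limit}, applied to $\lambda/t$, gives a point $x$ with ideal
$I$ such that $\lambda$ kills $I_a\Gamma_{d-a}=H^0(\mm_x\otimes L)$. Hence
$\lambda\in X$. A tangent vector at $ev_x$ to the rank one scheme must kill
the product of the two kernels of $C(ev_x)$. By Lemma~\ref{reg} this product
is $H^0(\mm_x^2\otimes L)$, so the vector is tangent to $X$. As $X$ is
smooth, the two schemes coincide.
\end{proof}

For $2\leq j\leq a$ consider the projections
$$N_{j-1}\xrightarrow{\ p_j\ }\PP(\Delta_j)\xleftarrow{\ q_j\ }N_j ,$$
and let $B_j$ be the normalization of their common image. A point of
$\PP(\Delta_j)$ is a tensor in $\wedge^jS_a^*\otimes\wedge^j\Gamma_{d-a}^*$,
up to scale. Call it {\bf decomposable} if it is the product of two
decomposable $j$-forms. Let $C_j^-\subset N_{j-1}$ and $C_j^+\subset N_j$ be
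the preimages of the decomposable points.

\begin{prop}\label{fibers}
Let $2\leq j\leq a$.
\begin{enumerate}
\item The points of $\PP$ of rank at least $j+1$ form an open subset of
$N_j$. The maps $p_j$ and $q_j$ identify $N_{j-1}\setminus C_j^-$ and
$N_j\setminus C_j^+$ with the same dense open subset of $B_j$.
\item The decomposable points of the image form a closed subset of $\HH^jX$
which contains all reduced schemes.
\item For $Z$ in this subset, $\dim p_j^{-1}(Z)\leq\sigma(Z)-1$ and
$\dim q_j^{-1}(Z)\leq n-\delta(Z)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take an arc as above, and let $\omega,\omega'$ generate the top exterior
powers of the annihilators of $U,U'$. The diagonal form of $C(\lambda)$ shows
that for $i\leq s\leq i+\rk\mu$ the leading term of $\wedge^sC(\lambda)$ is
$$T_s=(\omega\otimes\omega')\wedge(\wedge^{s-i}\mu).$$
It is decomposable exactly when $s=i$ or $s=i+\rk\mu$.

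For the other values of $s$, the tensor $T_s$ determines $U$, $U'$, and $\mu$
up to scale. Indeed, the annihilator of $U$ consists of the linear forms
which divide every element of the image of
$T_s:\wedge^s\Gamma_{d-a}\to\wedge^sS_a^*$, and likewise for $U'$. Moreover a
bilinear form is determined up to scale by any exterior power of positive
order less than its rank.

Every point of $Y_j$ is the limit $(T_j,T_{j+1})$ of an arc, which we may
scale so that $e_{j+1}=0$. Then $i\leq j<i+\rk\mu$, and $T_j$ is decomposable
exactly when $i=j$. Every point of $Y_{j-1}$ is the limit $(T_{j-1},T_j)$ of
an arc with $e_j=0$. Then $i<j\leq i+\rk\mu$, and $T_j$ is decomposable
exactly when $e_{j+1}>e_j$. It follows that $Y_{j-1}$ and $Y_j$ both map
injectively to $\PP(\Delta_j)$ away from the decomposable points. Taking
constant arcs, the same holds for the set of points of $\PP$ of rank at least
$j+1$. Now (1) follows from Zariski's Main Theorem.

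A decomposable $T_j$ comes from an arc with exactly $j$ negative exponents,
namely $\lambda$ in the case of $Y_j$ and $\lambda/t$ in the case of
$Y_{j-1}$. By Proposition~\ref{limit} it records the spaces $U,U'$ of a
scheme $Z$ of length $j$. Since $\OO(a)$ is $j$-very ample, $Z\mapsto I_a$
embeds $\HH^jX$ in a Grassmannian \cite{CG}. The reduced schemes arise from
sums of $j$ evaluations. This proves (2).

The fiber of $Y_j$ over $Z$ consists of tensors
$T_{j+1}=(\omega\otimes\omega')\wedge\mu$, with $\mu$ in the dual of
$H^0(\Sym^2\J_Z\otimes L)$. This gives the second bound in (3).

For the first bound take an arc with $e_j=0<e_{j+1}$. Let $Z'\subset Z$ be
the schemes attached to $\lambda$ and to $\lambda/t$, and put
$\mathfrak a=\J_{Z'}/\J_Z$. Trivialize $A$ and $L$ along $Z$. The quotients
of $S_a$ and $\Gamma_{d-a}$ by the sections vanishing on $Z$ are then both
identified with $\OO_Z$, and $\mu$ becomes a nondegenerate form on the ideal
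$\mathfrak a$. Under $\wedge^{j-1}\OO_Z^*\cong\OO_Z$, the tensor $T_{j-1}$
corresponds to
$$G=\sum_{e_u=0}f_u\otimes g_u\in\mathfrak a\otimes_\C\mathfrak a ,$$
which is the inverse of this form.

By Lemma~\ref{reg}, the products of $U'$ with the forms of degree $a$
vanishing on $Z$ span the sections of the image of
$\J_Z\otimes\J_{Z'}\otimes L$ in $\Sym^2\J_{Z'}\otimes L$. Since $\mu$ kills
these products, it comes from a functional on $\Sym^2_{\OO_Z}\mathfrak a$. So
the form on $\mathfrak a$ is symmetric, and multiplication by any element of
$\OO_Z$ is self-adjoint. Hence $G$ is balanced.
\end{proof}

\begin{rem}
A chain $Z'\subset Z$ with a symmetric self-duality of $\J_{Z'}/\J_Z$ is the
first step of a point of Jelisiejew's Iarrobino scheme \cite{J2}, which is
built from completed quadrics. The locus $C_j^-$ is in this sense a relative
of that scheme.
\end{rem}

\begin{lemma}\label{base}
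Let $2\leq j\leq a$. Suppose that $N_{j-1}$ is a small modification of $\wtp$
on which $D_{j-1},D_j$ are Cartier and generated by $\Delta_{j-1},\Delta_j$.
Regard $F\in\Delta_{j+1}$ as a section of $D_{j+1}$ on $N_{j-1}$. Then $F$
vanishes on $C_j^-$, and elsewhere it has the same zeros as the linear form
$F$ on $N_j\setminus C_j^+$. In particular, the base locus of $\Delta_{j+1}$
on $N_{j-1}$ is $C_j^-$.
\end{lemma}

\begin{proof}
Approach a point of $N_{j-1}$ along an arc $\lambda$ whose generic point is
general in $\PP$. Since $D_{j+1}=2D_j-D_{j-1}$, the section $F$ has order
$$\bigl(\ord F(\lambda)-e_1-\cdots-e_{j+1}\bigr)+(e_{j+1}-e_j)$$
along the arc. Both terms are nonnegative. The first is positive exactly when
the linear form $F$ vanishes at the limit in $N_j$. The second is positive
exactly when the limit in $N_{j-1}$ lies in $C_j^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
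We show by induction that $N_j$ is a small modification on which
$\Delta_j,\Delta_{j+1}$ generate the Cartier divisors $D_j,D_{j+1}$. The case
$j=1$ is Lemma~\ref{first}. Assume the statement for $j-1$.

{\bf Step 1:} {\em $C_j^-$ is the transform of $\Sec^{j-1}X$.} A general
point of $\Sec^{j-1}X$ has rank $j$, so the transform is contained in
$C_j^-$. Let $T$ be an irreducible component of $C_j^-$, and let $Z$ be the
image of a general point of $T$. By Proposition~\ref{fibers}(3), there are
$n-\delta(Z)$ elements of $\Delta_{j+1}$ with no common zero on
$q_j^{-1}(Z)$. As $q_j$ is proper, they have no common zero on $N_j$ over a
neighborhood of $Z$. By Lemma~\ref{base}, their common zeros on $N_{j-1}$
over this neighborhood are precisely the points of $C_j^-$. Since
$\dim N_{j-1}=n-1$, Krull's theorem gives
$$\dim T\geq\delta(Z)-1 .$$

If $Z$ were nonreduced, it would lie in one of the sets $\Sigma$ of $(*_j)$
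which contains a dense subset of $p_j(T)$. Then
$\dim T\leq\dim\Sigma+\sigma(Z)-1$, contradicting \eqref{ineq}. So $Z$ is
reduced and $\dim T\geq(r+1)j-1$.

For reduced $Z$ the balanced tensors are the diagonal ones. The points of
$C_j^-$ over reduced schemes whose tensor $G$ is degenerate therefore form a
set of dimension at most $(r+1)j-2$. Thus at a general point of $T$ we have
$\mathfrak a=\OO_Z$, that is, $i=0$. Such a point is a point of $\PP$ of rank
$j$ which kills $H^0(\J_Z\otimes L)$, and so it lies on $\Sec^{j-1}X$.

{\bf Step 2:} {\em Both $C_j^-$ and $C_j^+$ have codimension at least two.}
For $C_j^-$ this follows from Step 1 and \eqref{nbig}. By
Proposition~\ref{fibers}(3), the part of $C_j^+$ over the reduced schemes has
dimension at most $n-1-j$. The part over a set $\Sigma$ has dimension at most
$\dim\Sigma+n-1-\min_\Sigma\delta$. This is at most $n-3$ by \eqref{ineq},
because $\sigma\geq1$.

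By Proposition~\ref{fibers}(1), $N_j$ is now a small modification. Off
$C_j^+$ the systems $\Delta_j,\Delta_{j+1}$ generate $D_j,D_{j+1}$. Hence
these classes are the pullbacks of the two hyperplane classes on all of
$N_j$. This completes the induction.

{\bf Step 3:} {\em The remaining assertions.} The systems $W_j$ and $W_{j+1}$
contain $\Delta_j$ and $\Delta_{j+1}$, so together they define a finite
birational morphism from $N_j$ onto its image. Thus $N_j=M_j$. The class
group $\Z H+\Z E$ is generated by the Cartier divisors $D_j$ and $D_{j+1}$,
so $M_j$ is locally factorial.

The divisors $D_j,D_{j+1}$ are nef on $M_j$ and their sum is ample. The
divisor $D_{j+1}$ is not ample, because $\Delta_{j+1}$ contracts the span of
$j+1$ points of $X$. Nor is $D_j$ ample. This is clear for $j=1$. For
$j\geq2$, ampleness would give $M_j=B_j$, and every divisor class on
$M_{j-1}$ would then be pulled back from $B_j$, although $p_j$ is not finite.
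This proves (2).

Over $B_j$, the divisor $D_{j-1}$ is ample on $M_{j-1}$. On $M_j$ it equals
$2D_j-D_{j+1}$ and is anti-ample. So we have a flip. Its center lies in
$C_j^-$ and contains the general secant $(j-1)$-plane, hence equals $C_j^-$.
The general fiber of $C_j^-\to\HH^jX$ is the transform of one such plane, so
the finite map from the image of $C_j^-$ in $B_j$ to $\HH^jX$ is birational
onto its image. This proves (3).
\end{proof}

\section{Construction of the Third, Fourth and Fifth Flips}\label{flips}

It remains to check the inequality of Definition~\ref{star}.

\begin{prop}\label{check}
The variety $X$ satisfies $(*_j)$ if $j\leq5$, if $j=6$ and $r\leq4$, or if
$r\leq2$.
\end{prop}

We need three computations, which are carried out in affine space.

\begin{lemma}\label{plane}
If $Z\subset\A^2$ has length $\ell$, then $\delta(Z)=3\ell$ and
$\sigma(Z)=\ell$.
\end{lemma}

\begin{proof}
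Locally over the Hilbert scheme, the universal ideal has a free resolution
$0\to F_1\to F_0\to\J\to0$, and $\omega_Z$ is the cokernel of
$F_0^*\to F_1^*$. The complexes
$$\wedge^2F_1\to F_1\otimes F_0\to\Sym^2F_0,\qquad
\wedge^2F_0^*\to F_0^*\otimes F_1^*\to\Sym^2F_1^*$$
have cokernels $\Sym^2\J$ and $\Sym^2\omega_Z$. On each fiber their higher
homology is supported on $Z$. They have length two and the fiber is a smooth
surface, so by the acyclicity lemma this homology vanishes. Hence $\Sym^2\J$
and $\Sym^2\omega_Z$ are flat over the Hilbert scheme. On $\PP^2$ we have
$\delta=\chi(\OO)-\chi(\Sym^2\J)$, so $\delta$ and $\sigma$ are locally
constant. The Hilbert scheme is irreducible, and we may evaluate them on
reduced schemes.
\end{proof}

In $\C[x,y_1,\ldots,y_s]$, with $\mathfrak n=(y_1,\ldots,y_s)$, consider the
ideals
$$J_{s,p}=\mathfrak n^2+x\mathfrak n+(x^p)\quad(p\geq2),\qquad
J'=(y_1,y_2)^2+(xy_1,\,x^2y_2,\,x^3)\quad(s=2).$$
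Up to the order of the variables, these are the only Borel-fixed ideals whose
quotients have Hilbert functions $(1,s+1,1,\ldots,1)$, of length $p+s$, and
$(1,3,2)$ respectively.

\begin{lemma}\label{delta}
$\delta(J_{2,p})=4p+6$, $\ \delta(J_{3,p})=5p+5$, and $\delta(J')=22$.
\end{lemma}

\begin{proof}
For a monomial ideal $J$, a basis of $\Sym^2J$ is given by the unordered
pairs of monomials of $J$, modulo the equivalence generated by
$\{zw_1,w_2\}\sim\{w_1,zw_2\}$, where $z$ is a variable and $w_1,w_2\in J$.
If $c(w)$ is the number of classes with product $w$, then
$\delta=\sum_w(1-c(w))$, summed over all monomials.

Write each of our ideals as
$\mathfrak n^2+(x^{p_1}y_1,\ldots,x^{p_s}y_s,x^p)$, and note that
$p_i+p_l\leq p$ for $i\neq l$. For each monomial $w'$ in the $y$'s we compute
the contribution $\sum_u(1-c(x^uw'))$. Factorizations which split $w'$ in the
same way are always equivalent.

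If $w'=1$ the contribution is $2p$, and if $w'=y_i$ it is $p+p_i$.

Let $w'=y_iy_l$ with $p_i\leq p_l$. The splitting $y_i\cdot y_l$ occurs for
$u\geq p_i+p_l$, and the splitting $w'\cdot1$ occurs for $u\geq p$. They are
equivalent exactly when $u\geq p+p_i$. The contribution is $p_l$.

Let $w'$ be cubic. Every factorization is equivalent to one of type
$y_i\cdot(w'/y_i)$. This type occurs for $u\geq p_i$, and the types of
$y_i\neq y_l$ are equivalent exactly when $u\geq p_i+p_l$. The contribution
is $p_i$ for $w'=y_i^3$, and $0$ if $w'$ involves two variables. For
$w'=y_1y_2y_3$ in the case of $J_{3,p}$ it is $-1$.

Let $w'$ be quartic. For $u=0$ the splittings into two quadratic monomials
are inequivalent. For $u\geq1$ there is a single class, since we may pass
through a factor $xy_i$ with $p_i=1$. So the quartics together contribute
$5-6$ if $s=2$ and $15-21$ if $s=3$. If $w'$ has higher degree, there is
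always a single class.

Adding these up by the degree of $w'$ gives
\begin{align*}
\delta(J_{2,p})&=2p+2(p+1)+3+2-1,\\
\delta(J_{3,p})&=2p+3(p+1)+6+2-6,\\
\delta(J')&=6+9+5+3-1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{sigma}
Let $Z$ be a local scheme of embedding dimension $h\geq2$.
\begin{enumerate}
\item If its Hilbert function is $(1,h)$, then $\sigma=\binom{h+1}2$.
\item If its Hilbert function is $(1,h,1)$, and the multiplication
$\Sym^2(\mm/\mm^2)\to\mm^2$ is a quadratic form of rank $\rho$, then
$\sigma=1+h+\max\{1,\binom{h-\rho+1}2\}$.
\item $\sigma(J_{2,4})\leq11$ and $\sigma(J')\leq9$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) the algebra is graded, and we count balanced tensors by
degree. There are none of degree $0$. There are none of degree $1$, since
$v\otimes1+1\otimes v$ is balanced only if $z\otimes v=v\otimes z$ for all
linear $z$. In (1), all symmetric tensors of degree $2$ are balanced.

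In (2), let $q$ be the quadratic form and let $\eta$ span $\mm^2$. All
symmetric tensors of degree $3$ or $4$ are balanced, and these contribute
$h+1$. A tensor $g+c(1\otimes\eta+\eta\otimes1)$ of degree $2$, with
$g\in\Sym^2(\mm/\mm^2)$, is balanced exactly when $gq=c\cdot\mathrm{Id}$. The
solutions form a line if $q$ is nondegenerate, and form $\Sym^2(\ker q)$
otherwise.

For (3), expand a balanced tensor in the monomial basis, and suppose that
$w_1\otimes w_2$ occurs. If $z$ is a variable with $zw_1\neq0$, then
comparing the coefficients of $zw_1\otimes w_2$ shows that $z$ divides $w_2$.
The same holds with $w_1,w_2$ interchanged. In both algebras this allows the
six unordered pairs of socle monomials. For $J_{2,4}$ the only other pairs
allowed are $\{x,x\}$, $\{x,x^2\}$, $\{x,x^3\}$, $\{x^2,x^2\}$ and
$\{x^2,x^3\}$. For $J'$ they are $\{x,xy_2\}$, $\{y_2,x^2\}$ and
$\{y_2,xy_2\}$.
\end{proof}

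\begin{proof}[Proof of Proposition~\ref{check}]
A reduced point contributes $r+1$ to both sides of \eqref{ineq}. By
additivity it is enough to cover the {\em local} schemes of each length
$2\leq\ell\leq j$ by finitely many sets satisfying \eqref{ineq}. Using
\'etale coordinates, we may take $X=\A^r$.

We may also assume that $r$ equals the embedding dimension $h$ of $Z$.
Indeed, $Z$ is embedded by one of the coordinate projections to $\A^h$, and
it is the graph of $r-h$ functions on its image $Z_0$. These functions add
$(r-h)\ell$ to $\dim\Sigma$ and do not affect $\sigma$. To compare the values
of $\delta$, change coordinates so that the functions are zero, and add one
variable $y$ at a time. If $J=J_0+(y)$ with $J_0\subset\OO_0$, then the
graded pieces of $\Sym^2J$ with respect to $y$ are
$\Sym^2J_0,\,J_0,\,\OO_0,\,\OO_0,\ldots$. So each variable adds $\ell$ to
$\delta$, and the inequality is unchanged.

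If $h=1$, the inequality reads $1+\ell<2\ell$. If $h=2$, it follows from
Lemma~\ref{plane}, since the nonreduced schemes form a set of dimension less
than $2\ell$.

There remain the cases $h=3,4$ with $\ell\leq6$. The formation of $\Sym^2\J$
and of $\Sym^2\omega_Z$ commutes with base change in a flat family. Hence
$\sigma$, and the number of sections of a high twist of $\Sym^2\J$ on
$\PP^h$, can only increase under specialization. In particular $\delta$ can
only decrease. We specialize $Z$ to its tangent cone and then to a generic
initial ideal, which is Borel-fixed and has the same Hilbert function.
Lemmas~\ref{delta} and~\ref{sigma} then give the last two columns of the
following table.
$$\begin{array}{l|c|c|c}
\text{Hilbert function}&\dim\Sigma\leq&\sigma\leq&\delta\geq\\ \hline
(1,3)&3&6&14\\
(1,3,1)&8&7&18\\
(1,4)&4&10&15\\
(1,3,1,1)&10&11&22\\
(1,3,2)&11&9&22\\
(1,4,1),\ \rho\geq3&13&6&20\\
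(1,4,1),\ \rho=2&10&8&20\\
(1,4,1),\ \rho=1&7&11&20
\end{array}$$
As for $\dim\Sigma$, a scheme with $\mm^3=0$ is given by a point of $\A^h$
and a quotient of $\Sym^2\C^h$. Quadrics in $\PP^3$ of rank at most $4,2,1$
form families of dimension $9,6,3$. For $(1,3,1,1)$ the tangent cone is
determined by a point and a direction, which gives $5$ parameters. Each of
its five quadrics may be corrected by a multiple of the one surviving cubic,
which gives at most $5$ more.

In every row \eqref{ineq} holds. The only Hilbert function of length at most
$6$ not yet treated is $(1,5)$, which requires $\ell=6$ and $r\geq5$.
\end{proof}

We can now assemble the results.

\begin{thm}\label{main}
Let $X$ be a smooth irreducible projective variety of dimension $r$, and let
$k\geq1$. Embed $X$ by the complete linear system of
$L=K_X\otimes A^{e}\otimes Q$, where $A$ is very ample, $Q$ is nef, and
$e\geq r+3k+4$.

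Suppose that $k\leq4$, or that $k=5$ and $r\leq4$, or that $r\leq2$. Then
$$\wtp=M_1\dashrightarrow M_2\dashrightarrow\cdots\dashrightarrow M_{k+1}$$
is a sequence of $k$ flips, and:
\begin{enumerate}
\item Each $M_j$ is normal, projective and locally factorial, with
$\Pic M_j=\Z H+\Z E$.
\item The nef cone of $M_j$ is spanned by $jH-(j-1)E$ and $(j+1)H-jE$. Both
are globally generated, and the minors of a single matrix of linear forms
suffice to generate them.
\item The center of $M_j\dashrightarrow M_{j+1}$ is the transform of
$\Sec^jX$. It is contracted onto a variety finite and birational over
$(\HH^{j+1}X)_{red}$.
\end{enumerate}

If instead $k=5$ and $r\geq5$, then $M_5\dashrightarrow M_6$ is not an
isomorphism in codimension one, and so it is not a flip.
\end{thm}

\begin{proof}
Take $a=k+1$ and $d=e-r-1\geq3a$. The first part follows from
Theorem~\ref{criterion} and Proposition~\ref{check}, since the Hilbert
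schemes involved are irreducible.

Now let $k=5$ and $r\geq5$. Theorem~\ref{criterion} applies with $a=6$ and
$b=5$, so $M_5$ is a small modification of $\wtp$. By Lemma~\ref{base}, the
base locus of $\Delta_7$ on $M_5$ is $C_6^-$. We have $\dim\HH^6X=6r$ and
$\sigma\leq\binom72=21$, so Proposition~\ref{fibers} and \eqref{nbig} give
$$\dim C_6^-\leq6r+20\leq18r-2\leq n-3 .$$
Thus $W_7$ has no fixed divisor. If $M_6$ were a small modification as well,
the hyperplane class of $\PP(W_7)$ would pull back to $D_7$, and $D_7$ would
be globally generated on $M_6$. This contradicts Theorem~\ref{obstruction}.
\end{proof}

\begin{rem}
Three points are not settled here.

First, unlike \cite{V2}, we make no assertion that the $M_j$ are smooth or
that the centers are projective bundles. Nor do we claim that the bound on
$e$ is optimal.

Second, for $r=3$ and $r=4$ we do not know whether or where the sequence of
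flips stops. By Theorem~\ref{criterion} it continues at least as long as
$(*_j)$ holds.

Third, for $r\geq5$ the proof shows that the contraction $M_5\to B_6$ is
still small. Theorem~\ref{main} says that the forms of degree seven vanishing
on $\Sec^5X$ do not flip it. We do not know whether it has a flip of some
other kind. By Theorem~\ref{obstruction}, $7H-6E$ could not be a globally
generated Cartier divisor on such a flip.
\end{rem}

\end{document}
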